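# Cohomological properness and local acyclicity of quotient stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive group $G$ act on a smooth separated scheme $X$ over the ring of integers of a $p$-adic field. Assume that $X$ is covered by invariant affine opens, which is automatic for a split torus. We prove that $[X/G]$ is cohomologically proper if and only if its algebraic and Raynaud generic fibers have the same étale cohomology with all constructible $\mathbb F_p$-coefficients. The comparison then holds for every quotient that is proper over $[X/G]$. When $X$ is a point, this recovers the main theorem of Kubrak and Prikhodko. There is no restriction on $p$, and no moduli space or stability condition is assumed. Examples show that the theorem fails for semistable $X$, and also for $\mathbb F_\ell$-coefficients with $\ell\neq p$.

## 1. Introduction

Let $K/\mathbb Q_p$ be a finite extension, with residue field $k$ and uniformizer $\pi$, and put $C=\mathbb C_p$. A stack $\mathcal X$ over $\mathcal O_K$ has two geometric generic fibers. The algebraic fiber $\mathcal X_C$ is the one related to topology, while prismatic cohomology sees only the Raynaud fiber $\widehat{\mathcal X}_C$. Topological applications of integral $p$-adic Hodge theory therefore need a comparison between the two. In this paper we determine exactly when it holds with arbitrary coefficients, for a large class of smooth quotient stacks.

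### 1.1. Local acyclicity

For $\Lambda=\mathbb F_\ell$ and a bounded below constructible $\Lambda$-complex $\mathcal A$ on $\mathcal X_C$ there is a restriction map
$$\Upsilon_{\mathcal X,\mathcal A}\colon R\Gamma_{\text{ét}}(\mathcal X_C,\mathcal A)\longrightarrow R\Gamma_{\text{ét}}(\widehat{\mathcal X}_C,\mathcal A).$$
Kubrak and Prikhodko [KP21] call $\mathcal X$ *$\Lambda$-locally acyclic* if this map is an equivalence for $\mathcal A=\Lambda$. We say *strongly $\Lambda$-locally acyclic* if it is an equivalence for every $\mathcal A$.

The main theorem of [KP21] says that $[Y/P]$ is $\mathbb F_p$-locally acyclic if $Y$ is smooth and proper and $P$ is a parabolic subgroup of a reductive group. It implies Totaro's inequality for classifying stacks, which was also proved by Bhatt and Li [BL]. With $\mathbb Q_p$-coefficients, the comparison was later established for all smooth Hodge-proper stacks [KP22]. That proof uses $B_{\mathrm{dR}}$ and gives no information about torsion.

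A stack is *cohomologically proper* if all cohomology groups of all its coherent sheaves are finite $\mathcal O_K$-modules. This condition is mentioned in [KP21, §4.1] as a candidate for an integral theorem. It is set aside there in favor of formal GAGA, for lack of a link between coherent cohomology and algebraic étale cohomology. We supply such a link.

### 1.2. The main theorem

As in [KP21], an action is *locally linear* if the scheme has a cover by invariant affine opens. Every action of a split torus on a smooth separated scheme is locally linear.

**Theorem (5.1.1).** *Let $X$ be a smooth separated $\mathcal O_K$-scheme of finite type with a locally linear action of a reductive group $G$. Then $[X/G]$ is cohomologically proper if and only if it is strongly $\mathbb F_p$-locally acyclic.*

**Corollary (5.2.1).** *Suppose these conditions hold. Let $Y\to X$ be a proper $G$-equivariant morphism of flat $\mathcal O_K$-schemes. Then $[Y/G]$ is strongly $\mathbb F_p$-locally acyclic. If $Y$ is smooth, then for all $j$ and any isomorphism $C\simeq\mathbb C$,*
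$$\dim_{\mathbb F_p}H^j_{G(\mathbb C)}(Y(\mathbb C),\mathbb F_p)\le\dim_kH^j_{\mathrm{dR}}([Y/G]_k/k).$$

The theorem of [KP21] is contained in the case $X=\operatorname{Spec}\mathcal O_K$. In §5.3 we show that smoothness of $X$ cannot be weakened to semistability, and that $\mathbb F_p$ cannot be replaced by $\mathbb F_\ell$.

We do not prove local acyclicity for all smooth cohomologically proper stacks with affine diagonal, since our argument needs the invariant affine cover. Nor do we treat the conjecture of [KP21] in which formal GAGA is the only properness assumption.

The proof has three steps. To a point $x$ of $X$ over a valued field we attach a finite simplicial complex $N(x)$, which records the charts in which the orbit of $x$ has an integral point.

*Step 1. Coherent cohomology.* The stack is cohomologically proper exactly when each $N(x)$ is acyclic over the field of definition of $x$.

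*Step 2. Étale cohomology.* The stack is strongly $\Lambda$-locally acyclic exactly when $N(x)$ is $\Lambda$-acyclic for all $p$-adic points $x$.

*Step 3. Torsion.* At a $p$-adic point, Step 1 gives only $\mathbb Q$-acyclicity, while Step 2 needs $\mathbb F_p$-acyclicity. For singular $X$ these really differ. The core of the paper is the proof that, for smooth $X$, acyclicity passes from characteristic $p$ to the $p$-adic points (Theorem 4.0.1).

Several ingredients are adapted from elsewhere. Describing complete torus quotients by combinatorics of orbits goes back to Białynicki-Birula and Sommese; see [HZ]. Step 1 refines the argument that coherent finiteness implies universal closedness [HLP, Proposition 2.4.5]. Step 2 uses a piecewise linear form of the usual contraction of the Bruhat–Tits building. Step 3 uses the Kempf–Hesselink–Kirwan–Ness stratification and an elementary case of Berkovich's results on smooth analytic spaces [Ber99].

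### 1.3. Plan of the paper

Sections 2, 3 and 4 carry out the three steps in order. Section 5 contains the main theorem, its applications and the examples.

### 1.4. Notations and conventions

1. Reductive groups have connected fibers. The notation $\operatorname{Coh}^+$ means bounded below complexes with coherent cohomology.
2. We write $Y^{\mathrm{an}}$ for the adic analytification of the generic fiber of $Y$, and $\widehat Y\subset Y^{\mathrm{an}}$ for the Raynaud fiber. These are taken over $C$ in Section 3 and over $K$ in Section 4.
3. For $\sigma\subset[n]=\{1,\dots,n\}$, the full simplex on $\sigma$ is $\langle\sigma\rangle$, and $N|_\sigma=N\cap\langle\sigma\rangle$. *Acyclic* means that all reduced homology vanishes, so an acyclic complex is nonempty.
4. For a locally closed subset $Z$, we write $\Lambda_Z$ for the constant sheaf on $Z$ extended by zero.

## 2. Complexes of limits

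In this section we define the complexes $N(x)$ and express cohomological properness in terms of them.

### 2.1. Locally linear actions

Let $X$ be a flat separated $\mathcal O_K$-scheme of finite type with an action of a reductive group $G$, and put $\mathcal X=[X/G]$. Fix a cover by invariant affine opens $U_1,\dots,U_n$. For $\emptyset\ne I\subset[n]$ put
$$U_I=\bigcap_{i\in I}U_i,\qquad B_I=\mathcal O(U_I)^G.$$

We use the following facts about an $\mathcal O_K$-algebra $A$ with a $G$-action ([Ses], [Alp, §§5, 9], [vdK, Theorem 10.5]).

* **(I1)** The map $\operatorname{Spec}A\to\operatorname{Spec}A^G$ is surjective, and it sends disjoint closed invariant subsets to disjoint closed subsets. Every invariant of an equivariant quotient of $A$ has a power that lifts to $A^G$.
* **(I2)** Suppose $A$ is finitely generated. Then so is $A^G$, and every geometric fiber of this map contains a unique closed orbit. For a finite equivariant $A$-module $M$, each $H^j(G,M)$ is a finite $A^G$-module.

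**Definition 2.1.1.** The presentation is *standard* if $G=G_0\times T$, with $G_0$ split reductive and $T$ a split torus, and $U_i=\{s_i\neq0\}$ for a $G_0$-invariant $T$-eigenfunction $s_i\in\mathcal O(X)$.

**Lemma 2.1.2.** *Without changing $\mathcal X$ or its open substacks $[U_i/G]$, one can arrange that $G=\mathrm{GL}_r$. If $X$ is smooth, one can instead arrange that the presentation is standard.*

*Proof.* Choose a closed embedding $G\subset\mathrm{GL}_r$ and replace $X$ by $\mathrm{GL}_r\times^GX$. The spaces $\mathrm{GL}_r\times^GU_I$ are affine, because they are free quotients of affine schemes by a reductive group [Alp].

If $X$ is smooth, then on each connected component meeting $U_i$ the reduced complement of $U_i$ is an invariant Cartier divisor. So $U_i$ is the nonvanishing locus of an invariant section of an equivariant line bundle. Replace $X$ by the $\mathbb G_m^n$-torsor trivializing these $n$ bundles. ∎

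The next lemma is Sumihiro's theorem [Sum]. We recall the argument over our base.

**Lemma 2.1.3.** *An action of a split torus $T$ on a smooth separated $\mathcal O_K$-scheme $Y$ of finite type is locally linear.*

*Proof.* An affine open of $Y$ is the nonvanishing locus of a section $s$ of a line bundle $\mathcal L$. We have $\operatorname{Pic}(T\times Y)=\operatorname{Pic}(Y)$, and on each component a unit on $T^2\times Y$ is a character times a unit on $Y$. Hence $\mathcal L$ has a linearization.

Let $Y'$ be the corresponding $\mathbb G_m$-torsor. Consider the largest open subset of $\operatorname{Spec}\mathcal O(Y')$ over which $Y'\to\operatorname{Spec}\mathcal O(Y')$ is an isomorphism. It contains $D(s)$, and it is $T\times\mathbb G_m$-stable by flat descent. It is therefore a union of sets $D(f)$ with $f$ an eigenfunction. The quotients $D(f)/\mathbb G_m$ are invariant affine opens covering the given one. ∎

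### 2.2. Valued points

**Definition 2.2.1.** A *valued point* is a triple $x=(F,V,x)$. Here $F$ is an algebraically closed field over $\mathcal O_K$, $V$ is a valuation ring of $F$ containing the image of $\mathcal O_K$, and $x\in X(F)$. It is *special* if $\operatorname{char}F=p$, and *mixed* if $\operatorname{char}F=0$ and $p\in\mathfrak m_V$. Its *complex of limits* is
$$N(x)=\{I:\ x\in U_I\text{ and }b(x)\in V\text{ for all }b\in B_I\}.$$

This is a simplicial complex on $[n]$. It is unchanged by extension of the valued field and by the modifications in Lemma 2.1.2. In particular it is defined for points of adic and Berkovich spaces.

**Remark 2.2.2.** The condition $N(x)=N_0$ is a quantifier-free formula in the language of valued fields. Algebraically closed nontrivially valued fields are model complete [Rob]. So the complex of any mixed point is also the complex of a point of $X(\overline K)$.

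Homology is taken with coefficients in a fixed field $\Lambda$, unless another field is indicated.

**Lemma 2.2.3.** *Let $N'\subset N$ be complexes on $[n]$, and let $\mathcal S$ be a family of subsets of $[n]$ closed under intersection. If $H_*(N|_\sigma,N'|_\sigma)=0$ for all $\sigma\in\mathcal S$, then $H_*(\bigcup_{\sigma\in\mathcal S}N|_\sigma,\bigcup_{\sigma\in\mathcal S}N'|_\sigma)=0$.*

*Proof.* Take a maximal $\sigma\in\mathcal S$. Both $\mathcal S\setminus\{\sigma\}$ and $\{\sigma\cap\sigma':\sigma'\ne\sigma\}$ are smaller families closed under intersection. Apply induction and Mayer–Vietoris. ∎

Suppose now that the presentation is standard. The ring $R=\mathcal O(X)^{G_0}$ is graded by the characters of $T$. Put $s_I=\prod_{i\in I}s_i$. Then $R[1/s_I]=\mathcal O(U_I)^{G_0}$, and its part of weight zero is $B_I$.

Fix a finite set $\Xi\supset[n]$ and homogeneous elements $f_a\in R$ of weights $m_a$, for $a\in\Xi$. We choose them so that $f_i=s_i$ for $i\in[n]$ and each $R[1/s_i]$ is generated by $1/s_i$ and the $f_a$.

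Consider two valued points $x=(F,V,x)$ and $x'=(F,V',x)$ with $V\subset V'$. Let $v$, $\Gamma$ and $\kappa$ be the additive valuation, value group and residue field of $V'$. Let $\overline V\subset\kappa$ be the image of $V$. Put
$$P=\{\lambda\in X_*(T)\otimes\Gamma:\ v(f_a(x))+m_a(\lambda)\ge0\text{ for all }a\in\Xi\},$$
$$\sigma_\lambda=\{i\in[n]:\ v(s_i(x))+m_i(\lambda)=0\}\qquad(\lambda\in P).$$

**Lemma 2.2.4.**

1. *We have $N(x')=\bigcup_{\lambda\in P}\langle\sigma_\lambda\rangle$ and $\sigma_\lambda\cap\sigma_\mu=\sigma_{(\lambda+\mu)/2}$.*
2. *If $\sigma_\lambda\ne\emptyset$, there is a valued point $(\kappa,\overline V,y_\lambda)$ with $N(y_\lambda)=N(x)|_{\sigma_\lambda}$. It satisfies $f_a(y_\lambda)\ne0$ exactly when $v(f_a(x))+m_a(\lambda)=0$.*
3. *If all the $N(y_\lambda)$ are acyclic, then $H_*(N(x'),N(x))=0$.*

*Proof.* (1) The ring $B_I$ is spanned by the monomials of weight zero in the $f_a$ and the $s_i^{-1}$, $i\in I$. Let $x\in U_I$. By Farkas' lemma, which holds over the ordered $\mathbb Q$-vector space $\Gamma$, all these monomials lie in $V'$ at $x$ if and only if $I\subset\sigma_\lambda$ for some $\lambda\in P$. The second formula is immediate.

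(2) Choose $t\in T(F)$ of valuation $\lambda$. Evaluation at $tx$ gives a homomorphism $R[1/s_{\sigma_\lambda}]\to V'\to\kappa$. By (I1) it comes from a point $y_\lambda\in U_{\sigma_\lambda}(\kappa)$. For $I\subset\sigma_\lambda$ and $b\in B_I$, the value $b(y_\lambda)$ is the residue of $b(x)$. Both assertions follow.

(3) Apply Lemma 2.2.3 to the family of all $\sigma_\lambda$. ∎

### 2.3. Cohomological properness

**Proposition 2.3.1.** *Suppose the presentation is standard. Then $\mathcal X$ is cohomologically proper if and only if $N(x)$ is $F$-acyclic for every valued point $(F,V,x)$.*

*Proof.* Choose a finite set $\mathcal B_I$ of generators of each $B_I$. Write $b\in\mathcal B_I$ as $g_b/h_b$, where $h_b$ is a power of $s_I$ and $g_b\in R$ has the same weight. Let $Y=\prod_I\prod_{b\in\mathcal B_I}\mathbb P^1$, with coordinates $y_b$. Let $Z\subset X\times Y$ be cut out by the homogenized equations $h_by_b=g_b$. Write $q\colon\mathcal Z=[Z/G]\to Y$ for the projection, and put
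$$Y_I=\{y_b\ne\infty\text{ for all }b\in\mathcal B_J,\ J\subset I\},\qquad N_y=\{I:y\in Y_I\},\qquad\sigma(x)=\{i:x\in U_i\}.$$
Every valued point $x$ lifts to $Z(F)$. If $y\in Y$ is the center of $V$ for such a lift, then
$$N(x)=N_y|_{\sigma(x)}.\tag{2.1}$$

For a quasi-coherent sheaf $\mathcal M$ on $\mathcal Z$, let $\mathcal C_I(\mathcal M)$ be the derived direct image on $Y$ of its restriction over $U_I$. Thus $Rq_*\mathcal M=\lim_I\mathcal C_I(\mathcal M)$. The part of $Z$ over $U_I$ maps to $Y_I$, and on it the functions in $B_I$ come from $Y_I$. So, by (I2), for coherent $\mathcal M$ the complex $\mathcal C_I(\mathcal M)$ is the direct image of an object of $\operatorname{Coh}^+(Y_I)$. For $y\in Y$ put
$$\mathcal D_y(\mathcal M)=\operatorname{fib}\Big(Rq_*\mathcal M\to\lim_{I\in N_y}\mathcal C_I(\mathcal M)\Big)=Rq_*(\mathcal M\otimes\mathcal Q_y).$$
Here $\mathcal Q_y$ is the augmented Čech complex with terms $\mathcal O_X$ and $\mathcal O_X[1/s_I]$, $I\in N_y$. It is a bounded complex of flat modules. Its fiber at $x$ is the augmented cochain complex of $N_y|_{\sigma(x)}$.

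*Suppose that $\mathcal X$ is cohomologically proper*, and let $\mathcal M$ be coherent. Since $\mathcal Z\to\mathcal X$ is projective, $R\Gamma(Y,Rq_*\mathcal M\otimes\mathcal L)\in\operatorname{Coh}^+(\mathcal O_K)$ for every line bundle $\mathcal L$. The diagonal of $Y$ has a finite resolution by sums of external products of line bundles. Hence $Rq_*\mathcal M\in\operatorname{Coh}^+(Y)$, and the stalk $\mathcal D_y(\mathcal M)_y$ has finitely generated cohomology.

This stalk is a finite extension of shifts of the $\mathcal C_I(\mathcal M)_y$ with $I\notin N_y$. On each of these, some $1/y_b\in\mathfrak m_y$ acts invertibly. So the stalk is killed by tensoring with the Koszul complex on generators of $\mathfrak m_y$, and it vanishes by Nakayama's lemma.

By filtered colimits, $\mathcal D_y(\mathcal M)_y=0$ for every quasi-coherent $\mathcal M$. Take $\mathcal M=z_*\mathcal O$, where the affine morphism $z\colon\operatorname{Spec}F\to\mathcal Z$ lifts a valued point $x$ with center $y$. By (2.1), $N(x)$ is $F$-acyclic.

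*Conversely, suppose that all $N(x)$ are $F$-acyclic*, and fix $y\in Y$. The points $z\in Z$ at which the fiber of $\mathcal Q_y$ is not acyclic form a constructible set. If $q(z)$ specializes to $y$, some valuation of $\overline{\kappa(z)}$ has center $y$, so (2.1) shows that $z$ is not in this set. The image of the set in $Y$ is thus constructible and contains no generization of $y$. It therefore misses a neighborhood of $y$.

On a Noetherian scheme, a bounded complex of flat modules with acyclic fibers is acyclic. Hence $\mathcal D_y(\mathcal M)$ vanishes near $y$. It follows that $Rq_*\mathcal M\in\operatorname{Coh}^+(Y)$ for coherent $\mathcal M$, so $\mathcal Z$ is cohomologically proper.

Finally, let $\mathcal K$ be the Koszul complex on $\mathcal X\times Y$ of the equations of $Z$. Since $R\Gamma(\mathbb P^1,\mathcal O(-1))=0$, we have $R\Gamma(\mathcal X,\mathcal M)=R\Gamma(\mathcal X\times Y,\mathrm{pr}^*\mathcal M\otimes\mathcal K)$ for coherent $\mathcal M$ on $\mathcal X$. The cohomology sheaves of $\mathrm{pr}^*\mathcal M\otimes\mathcal K$ are coherent sheaves on $\mathcal Z$, which finishes the proof. ∎

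## 3. Étale cohomology of the Raynaud generic fiber

We now prove the étale counterpart of Proposition 2.3.1. Smoothness is not used here. By Lemma 2.1.2 we assume $G=\mathrm{GL}_r$.

We work with sheaves and stacks on the big étale site of adic spaces locally of finite type over $C$. Fix $\Lambda=\mathbb F_\ell$, allowing $\ell=p$, and a bounded below constructible complex $\mathcal A$ on $\mathcal X_C$. Its pullbacks are also denoted by $\mathcal A$. We use two theorems of Huber.

* Analytification commutes with direct images of constructible complexes between $C$-schemes of finite type [Hub, Theorem 3.8.1].
* For a proper morphism of schemes, direct images of torsion sheaves commute with pullback to an adic space over the target [Hub, Theorem 3.7.2].

### 3.1. The affine case

Let $U=\operatorname{Spec}A$ be one of the $U_I$. Let $U^b\subset U^{\mathrm{an}}$ be the $G^{\mathrm{an}}$-stable open subset on which $|b|\le1$ for all $b\in A^G$. It contains $\widehat U$.

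**Lemma 3.1.1.** *The map $\widehat U\to[U^b/G^{\mathrm{an}}]$ is an epimorphism for the étale topology.*

*Proof.* Let $(F,V,x)$ be a point of $U^b$, with $F$ an algebraic closure of its residue field. It suffices to find $g\in G(F)$ with $gx\in U(V)$. Such a $g$ lifts to an étale neighborhood, and the condition $gx\in\widehat U$ is open.

Let $A'$ be the image of $A\otimes V\to\mathcal O(G_F)$ under the orbit map. Then $V\subset A'^G\subset F$, and $A'^G$ is integral over $V$ by (I1). So $A'^G=V$, and $A'$ has a prime over $\mathfrak m_V$, again by (I1). Choose a valuation ring of the function field $F(G)$ dominating the corresponding local ring. It extends $V$, and the generic element of $G$ solves our problem over this valued field. By model completeness there is a solution over $F$. ∎

For an adic space $S$ and a point $x\in\widehat U(S)$, consider the sheaf
$$L_x=S\times_{[U^b/G^{\mathrm{an}}]}[\widehat U/\widehat G]=\{g\in G^{\mathrm{an}}_S:\ g^{-1}x\in\widehat U\}/\widehat G.$$
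The identity of $G$ defines a section $e\colon S\to L_x$.

**Lemma 3.1.2.** *There is a morphism $H\colon L_x\times\mathbb P^1\to L_x$ over $S$ such that $H(-,0)$ is the identity and $H(-,1)$ factors through $e$.*

*Proof.* Embed $U$ equivariantly as a closed subscheme of a representation $\mathbb V$ over $\mathcal O_K$. Subdivide the cone $\{\lambda_1\le\dots\le\lambda_r\}\subset\mathbb Q^r$ into a simplicial fan. Choose it so that no weight of $\mathbb V$ and no root of $G$ takes both signs on any one cone.

Write $v\colon\mathbb G_m^{\mathrm{an}}\to\Gamma=\mathbb G_m^{\mathrm{an}}/\widehat{\mathbb G}_m$ for the quotient map. Then $\Gamma$ is a sheaf of $\mathbb Q$-vector spaces with totally ordered stalks.

By Smith reduction, a section of $L_x$ is locally of the form $ud\,\widehat G$. Here $u\in\widehat G$, and $d$ is diagonal with $\lambda=v(d)$ nondecreasing. The section determines $\lambda$, through the valuations of minors. Locally $\lambda=\sum_ja_j\rho_j$, where the $\rho_j$ are the primitive generators of a cone of the fan and $a_j\in\Gamma_{\ge0}$. Extended by zero to the other rays, the coefficients $a_j$ are unique. For a section $t$ of $\mathbb P^1$ put
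$$\lambda^t=\sum_j\min\big(a_j,\max(v(t),0)\big)\,\rho_j.$$
These coefficients are sections of $\Gamma$. Indeed, if $a_j=v(c)$, the coefficient equals $v(c)$, $v(t)$ and $0$ on the open sets $|t|\le|c|$, $|c|\le|t|\le1$ and $|t|\ge1$ respectively. Choose locally a diagonal $d_t$ with $v(d_t)=\lambda^t$, and set
$$H(ud\,\widehat G,t)=ud_t\,\widehat G.$$

If $\chi$ is a weight of $\mathbb V$ or a root, then $\chi(\lambda^t)$ lies between $0$ and $\chi(\lambda)$. This gives the following property of a vector $w$ in $\mathbb V$ or in the adjoint representation:

$(*)$ if $w$ and $d^{-1}w$ are integral, then $d_t^{-1}w$ is integral.

Applying $(*)$ to $w=u^{-1}x$ shows that $H$ lands in $L_x$. If $ud\,\widehat G=u'd\,\widehat G$, apply $(*)$ to the matrix $w=u^{-1}u'$. It gives $d_t^{-1}wd_t\in\widehat G$, so $ud_t\widehat G=u'd_t\widehat G$. Thus $H$ is independent of all choices, and the local definitions glue. Finally, $\lambda^0=\lambda$ and $\lambda^1=0$. ∎

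**Proposition 3.1.3.** *The map $R\Gamma([U^b/G^{\mathrm{an}}],\mathcal A)\to R\Gamma([\widehat U/\widehat G],\mathcal A)$ is an equivalence.*

*Proof.* Use descent along the cover in Lemma 3.1.1. Each term $S$ of its Čech nerve comes with a point $x\in\widehat U(S)$. So it is enough to show that $R\Gamma(S,\mathcal A)\to R\Gamma(L_x,\mathcal A)$ is an equivalence.

For every sheaf $L$ over $S$, the classes $1$ and $c_1(\mathcal O(1))$ give an equivalence
$$R\Gamma(L,\mathcal A)\oplus R\Gamma(L,\mathcal A)(-1)[-2]\simeq R\Gamma(L\times\mathbb P^1,\mathcal A).$$
For representable $L$ this follows from [Hub, Theorem 3.7.2], and both sides turn colimits in $L$ into limits. The sections $0$ and $1$ of $\mathbb P^1$ therefore induce the same map on cohomology. By Lemma 3.1.2, $e^*$ is a two-sided inverse to the map in question. ∎

### 3.2. The general case

**Proposition 3.2.1.** *The stack $\mathcal X$ is strongly $\Lambda$-locally acyclic if and only if $N(x)$ is $\Lambda$-acyclic for every mixed point $x$.*

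*Proof.* By Huber's comparison, Zariski descent on $\widehat{\mathcal X}_C$ and Proposition 3.1.3, the map $\Upsilon_{\mathcal X,\mathcal A}$ is identified with
$$R\Gamma([X^{\mathrm{an}}/G^{\mathrm{an}}],\mathcal A)\longrightarrow\lim_IR\Gamma([U_I^b/G^{\mathrm{an}}],\mathcal A).\tag{3.1}$$
Consider the equivariant complex on $X^{\mathrm{an}}$
$$\mathcal G=\Big(\cdots\to\bigoplus_{|I|=2}\Lambda_{U_I^b}\to\bigoplus_{|I|=1}\Lambda_{U_I^b}\Big),\tag{3.2}$$
ending in degree $0$. Its stalk at $x$ is the chain complex of $N(x)$. The map (3.1) is obtained by applying $R\mathrm{Hom}(-,\mathcal A)$ to the augmentation $\mathcal G\to\Lambda$. This proves sufficiency.

For necessity, take $x\in X(\overline K)$, view it as a map $\operatorname{Spec}C\to\mathcal X_C$, and let $\mathcal A=Rx_*\Lambda$. This direct image commutes with analytification. So the $I$-th term of (3.1) is $\Lambda$ if $I\in N(x)$, and $0$ otherwise. Thus (3.1) is the map
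$$\Lambda\to C^*(N(x),\Lambda).\tag{3.3}$$
We conclude by Remark 2.2.2. ∎

**Remark 3.2.2.** If the $\operatorname{Spec}B_I$ glue to a proper categorical quotient, every $N(x)$ is a simplex by the valuative criterion, and nothing more is needed. The next section deals with the general situation, where $N(x)$ can have any finite homotopy type that is $\mathbb F_p$-acyclic (Example 5.3.2).

## 4. From the special fiber to the generic fiber

This section is devoted to the following result. Here $\Lambda$ is any field.

**Theorem 4.0.1.** *Let $X$ be smooth. Suppose that $N(y)$ is $\Lambda$-acyclic for every special point $y$. Then $H_q(N(x))=0$ for every mixed point $x$ and every $q>0$.*

We assume these hypotheses and fix a standard presentation. For a $K$-variety $Y$, let $|Y|$ be its Berkovich space and $\theta\colon Y^{\mathrm{an}}\to|Y|$ the natural map. **In this section all sheaves are sheaves on topological spaces.**

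In §4.1 we show that the theorem can fail only along a Zariski constructible set. Given a component $W$ of its closure, we define a subcomplex $N^g\subset N$. We show in §4.2 that $H_q(N^g)\to H_q(N)$ is zero, and in §§4.3–4.4 that it is surjective.

### 4.1. Local constancy

For $\Xi_0\subset\Xi$, let $X[\Xi_0]\subset X_K$ be the stratum on which $f_a\ne0$ exactly for $a\in\Xi_0$. Put
$$\mathfrak c=\{\rho\in X_*(T)_{\mathbb Q}:\ m_a(\rho)\ge0\text{ for }a\in\Xi_0\},\qquad\tau_\rho=\{i\in[n]\cap\Xi_0:\ m_i(\rho)=0\}.$$
For $\rho,\rho'\in\mathfrak c$ we have $\tau_\rho\cap\tau_{\rho'}=\tau_{\rho+\rho'}$. On the stratum, $N(z)=N(z)|_{\tau_0}$.

**Lemma 4.1.1.** *Every $z\in|X[\Xi_0]|$ has a neighborhood in $|X[\Xi_0]|$ whose points $z'$ satisfy $N(z')\subset N(z)$ and*
$$H_*\big(N(z)|_{\tau_\rho},N(z')|_{\tau_\rho}\big)=0\quad\text{for all }\rho\in\mathfrak c.$$

*Proof.* In the adic space of an affinoid neighborhood of $z$, the finitely many sets $\{N=N_0\}$ are constructible. They are quasi-compact, so their images under $\theta$ are closed. Remove those images that do not contain $z$. Then each $N(z')$ is the complex of some point of $\theta^{-1}(z)$. It is therefore enough to compare $z=(F,V',x)$ with $(F,V,x)$ for $V\subset V'$.

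Suppose $\tau=\tau_\rho$ is nonempty. Evaluation at $x$ kills all elements of $R[1/s_\tau]$ of negative $\rho$-weight. Keeping it in $\rho$-weight zero and replacing it by $0$ in the other weights thus gives a ring homomorphism. By (I1) this homomorphism comes from a point $x_\rho\in U_\tau(F)$. We have
$$N(F,V,x_\rho)=N(F,V,x)|_\tau,$$
and similarly for $V'$. The residue field of $V'$ has characteristic $p$, so Lemma 2.2.4(3) applies to $x_\rho$. ∎

The Berkovich space of a connected variety is connected [Ber90]. So $\dim H_q(N(z))$ is constant on each connected component of each stratum.

### 4.2. Good charts

Let $W\subset X_K$ be an irreducible closed invariant subvariety. Let $\Xi_0$ be the set of $a$ with $f_a|_W\neq0$, and let $W^\circ$ be a smooth dense open subset of $W\cap X[\Xi_0]$. Let $\mathcal W$ be the normalization of the closure of $W$ in $X$, and put $\mathcal W_I=\mathcal W\times_XU_I$. The group $G$ acts on $\mathcal W$ and preserves every irreducible component of $\mathcal W_k$.

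**Definition 4.2.1.** An index $i\in[n]\cap\Xi_0$ is *good* if the irreducible components of $(\mathcal W_i)_k$ are pairwise disjoint, and *bad* otherwise. For $z\in|W^\circ|$, let $N^g(z)$ be the union of the $N(z)|_{\tau_\rho}$ over those $\rho\in\mathfrak c$ for which $\tau_\rho$ consists of good indices.

**Proposition 4.2.2.** *For $z\in|W^\circ|$ and $q>0$, the map $H_q(N^g(z))\to H_q(N(z))$ is zero.*

*Proof.* By (I2), $B_I'=\mathcal O(\mathcal W_I)^G$ is finite over $B_I$. So for $I\in N(z)$ the point $z$ has a reduction in $\operatorname{Spec}(B'_I/\pi)$.

Let $i$ be good. By (I1), $\operatorname{Spec}(B_i'/\pi)$ is the disjoint union of the closed images of the components of $(\mathcal W_i)_k$. Hence a good vertex $i$ of $N(z)$ determines an irreducible component $w(i,z)$ of $\mathcal W_k$. On the set of $z$ for which $i$ is a vertex, $w(i,z)$ is locally constant. Indeed, the condition $w(i,z)=w$ reads $|\epsilon(z)-1|<1$, where $\epsilon\in B_i'$ lifts the corresponding idempotent.

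Suppose $\{i,j\}\in N(z)$ with $i$ and $j$ good. Lift the reduction of $z$ in $\operatorname{Spec}(B'_{\{i,j\}}/\pi)$ to $(\mathcal W_{\{i,j\}})_k$. The component through this lift equals both $w(i,z)$ and $w(j,z)$. So the complex splits as
$$N^g(z)=\bigsqcup_wN^g_w(z).$$

For $z'$ near $z$, the inclusions $N(z')\subset N(z)$ and $N^g(z')\subset N^g(z)$ are homology isomorphisms, by Lemmas 4.1.1 and 2.2.3. The second inclusion respects the splitting. So the rank of $H_q(N^g_w(z))\to H_q(N(z))$ is locally constant on the connected space $|W^\circ|$.

We compute this rank at the point $z_w$ given by the divisorial valuation of $w$. Let $I$ be the set of all $i$ such that $w$ meets $\mathcal W_i$. The generic point of $w$ lies in $\mathcal W_I$, so $I\in N(z_w)$. All vertices of $N^g_w(z_w)$ belong to $I$. The inclusion $N_w^g(z_w)\subset N(z_w)$ thus factors through the simplex $\langle I\rangle$, and the rank is zero. ∎

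**Lemma 4.2.3.** *Let $i\in[n]\cap\Xi_0$. Suppose that $h\colon Y\to U_i$ is proper, that $Y$ is connected and smooth over $\mathcal O_K$, and that $h(Y_K)=W\cap U_i$. Then $i$ is good.*

*Proof.* As $Y$ is normal and integral, $h$ lifts to a proper surjection $Y\to\mathcal W_i$. Let $Y\to Y'\to\mathcal W_i$ be its Stein factorization. The components of $Y_k$ are disjoint and the fibers of $Y\to Y'$ are connected. So the irreducible components of $Y'_k$ are disjoint.

Suppose that two components $w_1,w_2$ of $(\mathcal W_i)_k$ pass through a point $y$. Lift $y$ to $y'\in Y'$. Since $\mathcal W_i$ is normal, going-down gives generizations of $y'$ over the generic points of $w_1$ and $w_2$. Both lie in the unique component of $Y'_k$ through $y'$. The image of that component is irreducible and contains $w_1\cup w_2$, so $w_1=w_2$. ∎

### 4.3. Local cohomology of unstable loci

We write $R\underline\Gamma_Z$ for the sheaf version of local cohomology along $|Z|$.

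**Lemma 4.3.1.** *Let $Y$ be a smooth $K$-variety and $Z\subset Y$ a nowhere dense closed subset. Then $R\underline\Gamma_Z\Lambda=0$ on $|Y|$.*

*Proof.* By induction on $\dim Z$ we may remove the singular locus of $Z$. So assume that $Z$ is smooth of codimension $c>0$.

Zariski locally, $Z$ is the preimage of $\mathbb A^d\times0$ under an étale map $Y\to\mathbb A^d\times\mathbb A^c$. Form $Y\times_{\mathbb A^{d+c}}(Z\times\mathbb A^c)$ and remove the off-diagonal part of $Z\times_{\mathbb A^d}Z$. The result is étale over both $Y$ and $Z\times\mathbb A^c$, and both maps are isomorphisms over $Z$. They are therefore local isomorphisms of Berkovich spaces near $|Z|$ [Ber93, Theorem 3.4.1]. So we may assume $Y=Z\times\mathbb A^c$.

A point of $|Z|$ has a basis of compact neighborhoods $Z'\times D^c$, with $D$ a closed disc. Closed discs and annuli over any complete field are compact and contractible. By topological proper base change, multiplying by one of them does not change cohomology. Exhausting by annuli, the same holds for $D\setminus0$. Now cover $Z'\times(D^c\setminus0)$ by the $c$ open sets on which one coordinate is nonzero. All their intersections have the cohomology of $Z'$. Hence so does their union, and so does $Z'\times D^c$. ∎

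For a separated $\mathcal O_K$-scheme $S$ of finite type, let $\mathcal T(S)\subset D^+(|S_K|,\Lambda)$ be the triangulated subcategory generated by the complexes $Rh_*\Lambda$, where $h\colon Y\to S$ is proper and $Y$ is **smooth over $\mathcal O_K$**. Proper direct images preserve these categories.

We recall the stratification of an unstable locus ([Kir, §§12–13]; for the affine case see [Hos, §2.3]). Let a split reductive group $H$ act on a smooth affine $\mathcal O_K$-scheme $Y$, and let $\chi$ be a character of $H$. The unstable locus $Y_K^{\mathrm{us}}$ is the common zero set of the semi-invariants of weights $\chi^j$, $j>0$.

For a cocharacter $\mu$ of the split maximal torus, let $P_\mu\supset L_\mu$ be the parabolic and Levi subgroups. Let $q_\mu\colon Y_\mu\to Z_\mu$ be the limit map from the attractor to the fixed locus. Then $Y_K^{\mathrm{us}}$ has a finite filtration by closed subsets whose successive differences are the isomorphic images of
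$$H_K\times^{P_{\mu,K}}q_\mu^{-1}(Z_{\mu,K}^{\mathrm{ss}})$$
for certain nonzero primitive $\mu$. Here semistability on $Z_\mu$ is taken for a character of $L_\mu/\mu(\mathbb G_m)$.

The closed subschemes $Y_\mu$ and $Z_\mu$ are smooth over $\mathcal O_K$ [Ric, Theorem A]. The map $q_\mu$ is smooth along its section $Z_\mu$. Its smooth locus is open and $\mathbb G_m$-stable, so it is smooth everywhere.

**Lemma 4.3.2.** *Let $S\to[Y/H]$ be a smooth morphism, and let $S^{\mathrm{us}}\subset S_K$ be the preimage of the unstable locus. Then $\Lambda_{S^{\mathrm{us}}}\in\mathcal T(S)$.*

*Proof.* We use induction on $\dim H$. For trivial $H$ the unstable locus is empty. For each $\mu$ in the stratification put
$$S_\mu=S\times_{[Y/H]}[Y_\mu/P_\mu].$$
The projection $h\colon S_\mu\to S$ is projective. The map $S_\mu\to[Z_\mu/(L_\mu/\mu(\mathbb G_m))]$ is smooth, and in particular $S_\mu$ is smooth over $\mathcal O_K$. By induction $\Lambda_{S_\mu^{\mathrm{us}}}\in\mathcal T(S_\mu)$, and hence $\Lambda_{S_\mu^{\mathrm{ss}}}\in\mathcal T(S_\mu)$. The sheaves $Rh_*\Lambda_{S_\mu^{\mathrm{ss}}}$ are the graded pieces of a finite filtration on $\Lambda_{S^{\mathrm{us}}}$. ∎

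We return to $X$ and $W$. For $\rho\in X_*(T)_{\mathbb Q}$ put
$$S_\rho=\{f_a=0\text{ for all }a\text{ with }m_a(\rho)<0\}\subset X_K.$$
There are only finitely many such sets.

**Proposition 4.3.3.** *After shrinking $W^\circ$, the following holds. If $m_i(\rho)=0$ for some bad index $i$, then $R\underline\Gamma_W\Lambda_{S_\rho}$ vanishes on $|W^\circ|$.*

*Proof.* Scale $\rho$ to be integral, and let $G_0\times\mathbb G_m$ act on $U_i$ through $\rho$. Since $m_i(\rho)=0$, the set $S_\rho\cap U_i$ is the common zero set of all elements of $R[1/s_i]$ of negative $\rho$-weight. It is therefore an unstable locus, and $\Lambda_{S_\rho\cap U_i}\in\mathcal T(U_i)$ by Lemma 4.3.2.

As $W^\circ\subset U_i$, it suffices to treat finitely many generators $Rh_*\Lambda$, where $h\colon Y\to U_i$ has connected source. By Lemma 4.2.3 we have $h(Y_K)\neq W\cap U_i$. If $h(Y_K)$ is properly contained in $W\cap U_i$, remove it from $W^\circ$. Otherwise $h^{-1}(W)$ is nowhere dense in the irreducible variety $Y_K$, and Lemma 4.3.1 gives
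$$R\underline\Gamma_WRh_*\Lambda=Rh_*R\underline\Gamma_{h^{-1}(W)}\Lambda=0.\qquad∎$$

Put $\Xi_\infty=\Xi\setminus\Xi_0$. For a rational polyhedral cone $\mathfrak d\subset\mathfrak c$ define
$$\mathcal J(\mathfrak d)=\{J\subset\Xi_\infty:\text{ some }\rho\in\mathfrak d\text{ has }m_a(\rho)<0\text{ for all }a\in J\}.$$
This family contains $\emptyset$ and is closed under taking subsets. Put $f_J=\prod_{a\in J}f_a$, and consider the complex on $|X_K|$
$$\mathcal E(\mathfrak d)=\bigoplus_{J\in\mathcal J(\mathfrak d)}\Lambda_{\{f_J\ne0\}}.$$
The $J$-th summand is in degree $-|J|$, and the differential is the simplicial boundary.

**Corollary 4.3.4.** *If $m_i$ vanishes on $\mathfrak d$ for some bad $i$, then $R\underline\Gamma_W\mathcal E(\mathfrak d)$ vanishes on $|W^\circ|$.*

*Proof.* We use induction on the number of $a\in\Xi_\infty$ for which $m_a$ takes both signs on $\mathfrak d$.

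If there is no such $a$, take $\rho$ in the relative interior of $\mathfrak d$. Then $\mathcal J(\mathfrak d)$ consists of all subsets of $\{a:m_a(\rho)<0\}$. So $\mathcal E(\mathfrak d)$ is a resolution of $\Lambda_{S_\rho}$, and Proposition 4.3.3 applies.

Otherwise, cut $\mathfrak d$ by a hyperplane $m_a=0$ into closed cones $\mathfrak d_\pm$ meeting in $\mathfrak d_0$. Then $\mathcal J(\mathfrak d)=\mathcal J(\mathfrak d_+)\cup\mathcal J(\mathfrak d_-)$. By convexity, $\mathcal J(\mathfrak d_0)=\mathcal J(\mathfrak d_+)\cap\mathcal J(\mathfrak d_-)$. We conclude by the exact sequence
$$0\to\mathcal E(\mathfrak d_0)\to\mathcal E(\mathfrak d_+)\oplus\mathcal E(\mathfrak d_-)\to\mathcal E(\mathfrak d)\to0.\qquad∎$$

### 4.4. Proof of Theorem 4.0.1

Suppose the theorem is false. By Remark 2.2.2 and §4.1, the locus in $|X_K|$ where $H_{>0}(N)\ne0$ is a nonempty union of connected components of strata. Let $W$ be an irreducible component of its Zariski closure; it is invariant. Choose $W^\circ$ inside this locus, disjoint from the other components, and small enough for Proposition 4.3.3. Fix a closed point $x\in W^\circ$. For $I\in N(x)$ put
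$$\mathfrak c_I=\{\rho\in\mathfrak c:\ m_i(\rho)=0\text{ for all }i\in I\}.$$

*Step 1. A neighborhood of $x$.* There is an open neighborhood $\Omega\subset|X_K|$ of $x$, with $\Omega\cap|W|\subset|W^\circ|$, such that every $x'\in\theta^{-1}(\Omega)$ has the following properties.

* (a) If $x'\notin W^{\mathrm{an}}$, then $H_{>0}(N(x'))=0$.
* (b) $N(x')|_{[n]\cap\Xi_0}=N(x)$.
* (c) If $I\sqcup J\in N(x')$ with $\emptyset\ne I\subset\Xi_0$ and $J\subset\Xi_\infty$, then $J\in\mathcal J(\mathfrak c_I)$.

For Berkovich points, (a) holds by the choice of $W^\circ$. It follows for all adic points by Lemma 2.2.4(3).

For (b), let $b$ be a generator of $B_I$, where $I\subset[n]\cap\Xi_0$. If $|b(x)|>1$, this persists near $x$. If $|b(x)|\le1$, the minimal polynomial $Q$ of $b(x)$ over $K$ is monic and integral. The open condition $|Q(b)|<1$ then forces $|b(x')|\le1$ at every adic point over it.

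For (c), suppose that $I\in N(x)$ and $J\subset[n]\cap\Xi_\infty$, with $J\notin\mathcal J(\mathfrak c_I)$. Farkas' lemma gives an integral relation
$$\sum_{j\in J}e_jm_j=\sum_{a\in\Xi_0}e_am_a.$$
Here the $e_j$ are nonnegative and not all zero, and $e_a\ge0$ for $a\notin I$. Thus $\prod_af_a^{e_a}/\prod_js_j^{e_j}$ belongs to $B_{I\sqcup J}$. Its numerator is invertible at $x$ and its denominator vanishes at $x$. So its absolute value exceeds $1$ wherever it is defined near $x$, and $I\sqcup J\notin N(x')$.

*Step 2. A complex without local cohomology.* Let $\Sigma$ be the following simplicial complex on $\Xi$. Its simplices are the nonempty sets $I\sqcup J$, with $I\subset\Xi_0$ and $J\subset\Xi_\infty$, such that either $I=\emptyset$, or $I\in N(x)$ and $J\in\mathcal J(\mathfrak c_I)$. It is a complex because $\mathfrak c_I$ grows when $I$ shrinks. Let $\Sigma'\subset\Sigma$ be the subcomplex where $I=\emptyset$ or $I\in N^g(x)$. On $\Omega$ form
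$$\mathcal E=\bigoplus_{I\sqcup J\in\Sigma\setminus\Sigma'}\Lambda_{\{f_J\ne0\}},$$
with the grading and differential of the relative chain complex of $(\Sigma,\Sigma')$. Its stalk at $x$ is $C_*(N(x),N^g(x))$.

Filter $\mathcal E$ by $|I|$. The graded pieces are sums of shifts of the $\mathcal E(\mathfrak c_I)$ with $I\in N(x)\setminus N^g(x)$. For such an $I$, take $\rho$ in the relative interior of $\mathfrak c_I$. Then $I\subset\tau_\rho$, so $\tau_\rho$ contains a bad index $i$. The form $m_i$ is nonnegative on $\mathfrak c_I$ and vanishes at $\rho$, so it vanishes on $\mathfrak c_I$. Corollary 4.3.4 now gives
$$R\underline\Gamma_W\mathcal E=0\quad\text{on }\Omega.\tag{4.1}$$

*Step 3. Conclusion.* Let $\mathcal G$ be the complex (3.2) on the topological space $\theta^{-1}(\Omega)$. By (b) and (c), every $N(x')$ is a subcomplex of $\Sigma$. Moreover, $U^b_{I\sqcup J}\subset\{f_J\neq0\}$. These inclusions define a chain map
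$$\mathcal G\to\theta^{-1}\mathcal E.$$
At $x$ it is the projection $C_*(N(x))\to C_*(N(x),N^g(x))$.

The map $\mathcal E\to R\theta_*\theta^{-1}\mathcal E$ is an equivalence. Indeed, the stalk of the target at $z$ is a colimit of cohomology complexes of affinoid neighborhoods of $z$. It is therefore the cohomology of their intersection $\theta^{-1}(z)$. This space is irreducible, and $\theta^{-1}\mathcal E$ is constant on it.

Let $c$ be a $q$-cycle of $N(x)$, with $q>0$. By (b) it defines a map $\Lambda[q]\to\mathcal G$, which factors through $\tau^{\le-1}\mathcal G$. By adjunction, the chain map $\Lambda[q]\to\mathcal E$ defined by $c$ factors in the derived category as
$$\Lambda[q]\to R\theta_*\tau^{\le-1}\mathcal G\to\mathcal E.$$
By (a), the middle term is supported on $|W|$. The second arrow is therefore zero by (4.1). Taking stalks at $x$, we find that $c$ vanishes in $H_q(N(x),N^g(x))$.

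So $H_q(N^g(x))\to H_q(N(x))$ is surjective. It is also zero, by Proposition 4.2.2. Hence $H_{>0}(N(x))=0$, contradicting the choice of $x$. ∎

## 5. The main theorem and applications

We now combine the three steps, deduce the consequences for $p$-adic Hodge theory, and test the hypotheses on examples.

### 5.1. The main theorem

**Theorem 5.1.1.** *Let $X$ be a smooth separated $\mathcal O_K$-scheme of finite type with a locally linear action of a reductive group $G$. Then $\mathcal X=[X/G]$ is cohomologically proper if and only if it is strongly $\mathbb F_p$-locally acyclic.*

*Proof.* Fix a standard presentation and take $\Lambda=\mathbb F_p$.

Suppose that $\mathcal X$ is cohomologically proper. By Proposition 2.3.1, the complexes of special points are $\mathbb F_p$-acyclic. By the same proposition the complexes of mixed points are $\mathbb Q$-acyclic, hence nonempty and connected. Theorem 4.0.1 shows that they are $\mathbb F_p$-acyclic, and Proposition 3.2.1 applies.

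Conversely, suppose that $\mathcal X$ is strongly $\mathbb F_p$-locally acyclic. Then the complexes of mixed points are $\mathbb F_p$-acyclic. A finite $\mathbb F_p$-acyclic complex is $\mathbb Q$-acyclic. By Proposition 2.3.1, it remains to prove $\mathbb F_p$-acyclicity for the other valued points.

*Points $(F,V',x)$ with $K\subset V'$.* Choose a valuation ring of the residue field of $V'$ dominating $\mathcal O_K$, and let $V\subset V'$ be its preimage. Then $(F,V,x)$ and all the points $y_\lambda$ are mixed. Lemma 2.2.4(3) gives the claim.

*Special points $(\kappa,\overline V,y)$.* We use induction on the dimension of the $\mathbb Q$-span $M(y)$ of the $m_a$ with $f_a(y)\ne0$. Let $\sigma=\{i:y\in U_i\}$, and let $T_y\subset T$ be the subtorus annihilated by $M(y)$.

We first lift $y$ without enlarging $M(y)$. The torus $T_y$ fixes the image of $y$ in $\operatorname{Spec}R[1/s_\sigma]$, so it preserves the unique closed $G_0$-orbit in the fiber. Replace $y$ by a point of this orbit, which changes no $f_a(y)$. The stabilizer of $y$ in $G_0\times T_y$ now surjects onto $T_y$, and so does a maximal torus $S$ of the stabilizer. After translating $y$ by $G_0(\kappa)$, we may assume that $S$ lies in the split maximal torus, and hence comes from a subtorus over $\mathcal O_K$.

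Choose an algebraically closed field $F$ of characteristic zero with a valuation ring $V'$ that dominates $\mathcal O_K$ and has residue field $\kappa$. The fixed scheme $U_\sigma^S$ is smooth, so $y$ lifts to $x\in U_\sigma^S(V')$. If $f_a(x)\ne0$, then $m_a$ is trivial on $T_y$, and so $m_a\in M(y)$.

Let $V\subset V'$ be the preimage of $\overline V$, and use the notation of Lemma 2.2.4. Then $0\in P$, $\sigma_0=\sigma$ and $N(x)|_\sigma=N(y)$. Suppose $\sigma_\lambda\ne\sigma$. Then $\lambda$ does not annihilate $M(y)$. It does annihilate the subspace $M(y_{\lambda/2})\subset M(y)$, whenever $y_{\lambda/2}$ is defined. By induction, $N(x)|_{\sigma\cap\sigma_\lambda}$ is acyclic whenever $\sigma\cap\sigma_\lambda\ne\emptyset$.

If $\sigma\subsetneq\sigma_\lambda$ for some $\lambda$, this finishes the proof. Otherwise the sets $\sigma\cap\sigma_\lambda$ with $\sigma_\lambda\neq\sigma$ form a family closed under intersection. Write $N(x')$ as the union of $\langle\sigma\rangle$ and $\bigcup_{\sigma_\lambda\ne\sigma}\langle\sigma_\lambda\rangle$. By Lemma 2.2.3, the intersection of these two pieces has no homology relative to its part in $N(x)$. Mayer–Vietoris gives an injection
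$$H_*(\langle\sigma\rangle,N(y))\hookrightarrow H_*(N(x'),N(x)).$$
The target is zero, because $x$ and $x'$ are both mixed. ∎

### 5.2. Integral $p$-adic Hodge theory

**Corollary 5.2.1.** *Let $[X/G]$ satisfy the equivalent conditions of Theorem 5.1.1. Let $Y\to X$ be a proper equivariant morphism of flat $\mathcal O_K$-schemes, and put $\mathcal Y=[Y/G]$. Then $\mathcal Y$ is strongly $\mathbb F_p$-locally acyclic, and*
$$R\Gamma_{\text{ét}}(\mathcal Y_C,\mathbb Z_p)\simeq R\Gamma_{\text{ét}}(\widehat{\mathcal Y}_C,\mathbb Z_p).$$
*If $Y$ is smooth, the following also hold for every $j$.*

1. *For any isomorphism $C\simeq\mathbb C$, we have $\dim_{\mathbb F_p}H^j_{G(\mathbb C)}(Y(\mathbb C),\mathbb F_p)\le\dim_kH^j_{\mathrm{dR}}(\mathcal Y_k/k)$.*
2. *If $H^j_{\mathrm{crys}}(\mathcal Y_k/W(k))$ is torsion-free, then $H^j_{\text{ét}}(\mathcal Y_C,\mathbb Z_p)$ is a lattice in a crystalline representation. Its Breuil–Kisin module is the $j$-th prismatic cohomology group of $\mathcal Y$.*

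*Proof.* Let $f\colon\mathcal Y\to\mathcal X$ be the induced map. Since $f$ is proper, $Rf_*$ preserves constructibility and commutes with restriction to the Raynaud fiber [KP21, §§3.2–3.3]. So $\Upsilon_{\mathcal Y,\mathcal A}=\Upsilon_{\mathcal X,Rf_*\mathcal A}$ is an equivalence. The statement for $\mathbb Z_p$ follows by dévissage and passage to the limit.

If $Y$ is smooth, then $\mathcal Y$ is smooth and cohomologically proper, hence Hodge-proper. For such stacks, (1) and (2) are proved in [KP21, §4.3] with the cohomology of $\widehat{\mathcal Y}_C$. Combine this with the equivalence above and with Artin's comparison [KP21, Proposition 4.1.6]. ∎

**Remark 5.2.2.** Let $Z$ be a flat proper scheme with an action of a parabolic subgroup $P\subset G$. After extending $K$ to split $G$, take $X=\operatorname{Spec}\mathcal O_K$ and $Y=G\times^PZ$. This gives the main theorem of [KP21], for all constructible coefficients and without smoothness of $Z$.

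By Lemma 2.1.3, the corollary also applies to every cohomologically proper quotient of a smooth separated scheme by a split torus. This includes the quotients of conical resolutions considered in [KP21].

### 5.3. Examples

Let $\Delta$ be a simplicial complex with vertex set $[m]$. For a maximal face $\delta$, put $s_\delta=\prod_{j\notin\delta}x_j$. Let $U_\Delta\subset\mathbb A^m$ be the union of the opens $\{s_\delta\ne0\}$. The nerve $N_\Delta$ of the cover of $\Delta$ by its maximal faces is homotopy equivalent to $\Delta$. Both presentations below are standard.

**Example 5.3.1 (smoothness is needed).** Let $X\subset U_\Delta$ be the semistable scheme $x_1\cdots x_m=\pi$, with the action of $T=\{t_1\cdots t_m=1\}$. Then $B_I=\mathcal O_K$ for $I\in N_\Delta$, and $B_I=K$ otherwise. So $N(x)=N_\Delta$ for mixed points, and $N(x)$ is a simplex for all other valued points.

Take for $\Delta$ a circle with a disc attached by a map of degree $p$. It is $\mathbb Q$-acyclic, so $[X/T]$ is cohomologically proper by Proposition 2.3.1. Its algebraic generic fiber is a point. By (3.3), its Raynaud generic fiber has $H^1(-,\mathbb F_p)=\mathbb F_p$. Thus local acyclicity fails even with constant coefficients.

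**Example 5.3.2 (the prime must be $p$).** Let $X\subset U_\Delta\times\mathbb A^1$ be the open set where $(x_1\cdots x_m,y)\neq(0,0)$. Let $T=\mathbb G_m^m$ act on $y$ by the product character. Cover $X$ by the opens $\{ys_\delta\ne0\}$ and $\{x_1\cdots x_m\ne0\}$, and put $u=x_1\cdots x_m/y$.

Then $B_I=\mathcal O_K[u]$ for $I\in N_\Delta$. For the last chart alone, $B_I=\mathcal O_K[u^{-1}]$. In all other cases $B_I=\mathcal O_K[u^{\pm1}]$. Hence $N(x)=N_\Delta$ if $0\ne u(x)\in\mathfrak m_V$, and $N(x)$ is a simplex otherwise.

So the smooth stack $[X/T]$ is cohomologically proper exactly when $\Delta$ is $\mathbb F_p$-acyclic. It is strongly $\mathbb F_\ell$-locally acyclic exactly when $\Delta$ is $\mathbb F_\ell$-acyclic. Take a circle with a disc attached by a map of degree $\ell\ne p$. The resulting stack satisfies the conditions of Theorem 5.1.1, but it is not strongly $\mathbb F_\ell$-locally acyclic. In particular, the theorem cannot be deduced by geometric reductions that work uniformly in the coefficients.
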